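\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hochschild cohomology of inclusions of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
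We study the continuous Hochschild cohomology of a von Neumann algebra $\M\subseteq B(H)$ with coefficients in a larger von Neumann algebra. Our main theorem states that, for each fixed $k\ge1$, the group $H^k(\M,B(H)\vt L(\F_2))$ vanishes if and only if $\M$ is injective. Thus every non-injective von Neumann algebra lies in a type II$_\infty$ factor in which it has non-trivial cohomology in all positive degrees. The classes are represented by normal completely bounded cocycles. We also show that $H^k(\M,\N)=0$ for all $k\ge1$ whenever $\M$ has separable predual and is the range of a faithful normal conditional expectation on $\N$.
\end{abstract}

\maketitle

\section{Introduction}

Johnson, Kadison and Ringrose proved that a hyperfinite von Neumann algebra has trivial continuous Hochschild cohomology with coefficients in every dual normal bimodule \cite{JKR}. Connes showed that this property characterizes injectivity \cite{Co1,Co2}. For a general von Neumann algebra $\M$, the central problem was the conjecture that $H^k(\M,\M)=0$ for $k\ge1$. It was verified for properly infinite and McDuff algebras in \cite{CES}, for factors with Property $\Gamma$ in \cite{CPSS}, and for type II$_1$ algebras with separable predual and Property $\Gamma$ by Qian and Shen \cite{QS}. The general case is settled in the recent preprint \cite{OA}.

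The corresponding problem for inclusions asks whether $H^k(\M,\N)$ vanishes when $\N$ is a von Neumann algebra containing $\M$. The following results are known. (The monograph \cite{SS1} is our general reference.)
\begin{enumerate}
\item[(i)] $H^1(\M,\N)=0$ if $\N$ is finite (\cite{Ch}).
\item[(ii)] The completely bounded groups $H^k_{cb}(\M,\N)$ vanish for $k\ge1$ if $\N$ is injective (\cite{CES}). Also, $H^k(\M,B(H))=0$ for $k\ge1$ if $\M$ is a type II$_1$ factor with Property $\Gamma$ (\cite{CPSS}).
\item[(iii)] $H^k_{cb}(\M,\N)=0$ for $k\ge1$ if the inclusion has finite index. The same holds for $H^k(\M,\N)$ if, in addition, the algebras are separably acting type II$_1$ factors and $\M$ has a Cartan subalgebra (\cite{SS3}).
\item[(iv)] Vanishing can fail in degree one. Pisier showed this in \cite{P1}, and in \cite{P2} he gave an explicit outer completely bounded derivation with values in $B(H)\vt L(\F_\infty)$.
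\item[(v)] All completely bounded derivations into $\N$ are inner if and only if $\N$ is the direct sum of a finite algebra and an injective algebra (\cite{PR}).
\end{enumerate}

To our knowledge, no inclusion with $H^k(\M,\N)\ne0$ or $H^k_{cb}(\M,\N)\ne0$ was known for any $k\ge2$. Our main result determines, in each degree, the algebras $\M$ for which such an inclusion exists. Here $L(\F_2)$ is the free group factor on two generators, and $\M$ is identified with $\M\otimes I$.

\medskip
\noindent Theorem \ref{main}. {\em Let $\M\subseteq B(H)$ be a von Neumann algebra and fix $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ is injective.
\item[(ii)] $H^k(\M,\N)=0$ for every von Neumann algebra $\N\supseteq\M$.
\item[(iii)] $H^k(\M,B(H)\vt L(\F_2))=0$.
\end{enumerate}}
\medskip

There is no restriction on the type, the center or the predual of $\M$. When $\M$ is not injective, we obtain an infinite-dimensional space of separately normal, completely bounded cocycles whose non-zero members are at positive distance from the bounded coboundaries. In particular, the automatic complete boundedness on which \cite{CPSS} and \cite{QS} rest does not imply vanishing for inclusions.

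In the positive direction, we remove the finite index and Cartan hypotheses from item (iii) of the list of known results.

\medskip
\noindent Theorem \ref{vanish}. {\em Let $\M\subseteq\N$ be von Neumann algebras. If $\M$ has separable predual and there is a faithful normal conditional expectation of $\N$ onto $\M$, then $H^k(\M,\N)=0$ for every $k\ge1$.}
\medskip

This covers all inclusions of finite algebras with separable predual. It is a short deduction from the averaging theorems of \cite{CS} and \cite{OA}. The proof of Theorem \ref{main} uses neither of them.

The idea of that proof is as follows. A non-injective algebra carries a random walk of unitaries for which there are operators $F_a$ that detect whether time $a$ has passed. We take an alternating product of $k$ commutators $[\,\cdot\,,F_a]$ and evaluate it on the increments of the walk between $k+1$ random times. Each term of the coboundary formula forgets one of these times. We choose the times so that the cocycle becomes small in mean square whenever one of them is forgotten. This yields $k+1$ square function norms in which the cocycle is bounded and all its primitives are large. The main difficulty is to realize these norms simultaneously inside a von Neumann algebra. We arrange them into a nested chain of row norms and a nested chain of column norms, and show that any two such chains can be realized in a free group factor.

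For $k=1$ our construction is a variant of Pisier's \cite{P1,P2}, which relies on the row and column estimates of Haagerup and Pisier \cite{HP}. For higher $k$ we use the extension of those estimates to longer words, due to Haagerup and Buchholz \cite{Bu}.

Section 2 collects the results that we quote. Section 3 derives the consequence of non-injectivity that we need, and Section 4 realizes nested row and column norms in free group factors. In Section 5 we construct the random times and estimate the cocycle. Both theorems are proved in Section 6.

\section{Preliminaries}

Inclusions and representations are unital unless a corner is specified. We write $\mathcal U(\M)$ for the unitary group of $\M$, and $[x,Z]=xZ-Zx$.

\subsection{Hochschild cohomology}
For $\M\subseteq\N$, let $\mathcal L^k(\M,\N)$ be the Banach space of bounded $k$-linear maps $\M^k\to\N$, with $\mathcal L^0(\M,\N)=\N$. The coboundary of $\psi\in\mathcal L^{k-1}(\M,\N)$ is
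\begin{equation}\label{cob}
\begin{split}
\partial\psi(x_1,\dots,x_k)={}&x_1\psi(x_2,\dots,x_k)+\sum_{i=1}^{k-1}(-1)^i\psi(x_1,\dots,x_ix_{i+1},\dots,x_k)\\
&+(-1)^k\psi(x_1,\dots,x_{k-1})x_k .
\end{split}
\end{equation}
The group $H^k(\M,\N)$ is the quotient of $\ker\partial$ by $\operatorname{im}\partial$ in degree $k$. We use the same notation when $\M$ acts on $\N$ through a normal $*$-homomorphism.

The amplification $\phi^{(n)}:M_n(\M)^k\to M_n(\N)$ of a $k$-linear map $\phi$ is given by
$$\phi^{(n)}(x_1\otimes b_1,\dots,x_k\otimes b_k)=\phi(x_1,\dots,x_k)\otimes b_1\cdots b_k,\qquad b_j\in M_n(\mathbb C),$$
and $\|\phi\|_{cb}=\sup_n\|\phi^{(n)}\|$. The maps with $\|\phi\|_{cb}<\infty$ define $H^k_{cb}(\M,\N)$. Given a subalgebra $\mathcal R\subseteq\M$, we call $\phi$ {\em $\mathcal R$-multimodular} if it induces an $\mathcal R$-bimodule map on the algebraic tensor product $\M\otimes_{\mathcal R}\cdots\otimes_{\mathcal R}\M$.

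\begin{lemma}[\cite{JKR}, \cite{Co1}; see {\cite[Theorem 3.1.1]{SS1}}]\label{JKR}
Let $\mathcal R\subseteq\M\subseteq\N$ be von Neumann algebras, with $\mathcal R$ injective, and let $k\ge1$. Every cocycle in $\mathcal L^k(\M,\N)$ is cohomologous to a separately normal $\mathcal R$-multimodular cocycle. If $\M$ is injective, then $H^k(\M,\N)=0$.
\end{lemma}

The next two lemmas are needed only for Theorem \ref{vanish}.

\begin{lemma}[\cite{CS}; see {\cite[Theorem 3.4]{SS2}}]\label{CS}
For every von Neumann algebra $\M$ with separable predual, there is a net of sequences $(m_{j\alpha})_j$ in $\M$, with $\sum_jm_{j\alpha}m_{j\alpha}^*=I$, having the following property. For every completely bounded $\Theta:\M\to\M$, the maps $x\mapsto\sum_j\Theta(xm_{j\alpha})m_{j\alpha}^*$ converge in the point-ultraweak topology to a right $\M$-module map.
\end{lemma}

\begin{lemma}[{\cite[Sections 2 and 3]{OA}}]\label{Liouville}
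Let $\M$ be a type II$_1$ von Neumann algebra with separable predual and a faithful normal tracial state. There is a countably supported probability measure $\mu$ on $\mathcal U(\M)$ with the following property. If a bounded linear map $\Theta:\M\to\M$ is $\|\cdot\|_2$-continuous on bounded sets and satisfies $\Theta(x)=\sum_u\mu(u)\Theta(xu)u^*$ for all $x$, then $\Theta(x)=\Theta(I)x$ for all $x$.
\end{lemma}

\subsection{Injectivity and free group factors}
For an operator $v$ on $K$, let $\bar v$ be the same operator on the conjugate space $\bar K$. If $K\otimes\bar K$ is identified with the Hilbert--Schmidt class, then $v\otimes\bar v$ is the map $b\mapsto vbv^*$.

\begin{lemma}[\cite{Co1}, {\cite[Lemma 2.2]{Ha}}]\label{CH}
A finite von Neumann algebra that is not injective contains a non-zero central projection $z$ and unitaries $w_1,\dots,w_m$ such that $\|\sum_izw_i\otimes\overline{zw_i}\|<m$.
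\end{lemma}

\begin{remark}\label{Voi}
By Voiculescu's formula \cite{V}, the corner of $L(\F_2)$ given by a projection of trace $1/m$, $m\in\mathbb N$, is isomorphic to $L(\F_{1+m^2})$. Hence this corner is also isomorphic to $M_q(\mathbb C)\otimes L(\F_{1+m^2q^2})$, and it contains a unital copy of $M_q(\mathbb C)\otimes L(\F_r)$ for all $q,r\in\mathbb N$.
\end{remark}

\subsection{Row and column norms}
Let $\E_c$ denote the uniform average over a finite non-empty set $c$. For a family $Y=(Y_p)_{p\in c}$ of operators on a Hilbert space, define the norms
$$\row_c(Y)=\|\E_c\,YY^*\|^{1/2},\qquad \col_c(Y)=\|\E_c\,Y^*Y\|^{1/2}.$$
If $A$ is a fixed contraction and $B=(B_p)$ is a family of contractions, then
\begin{equation}\label{ideal}
\row_c(AYB)\le\row_c(Y),\qquad \col_c(BYA)\le\col_c(Y).
\end{equation}
If $0\le Y_p\le I$ for all $p$, then $Y_p^2\le Y_p$, so that
\begin{equation}\label{pos}
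\row_c(Y)=\col_c(Y)\le\|\E_cY\|^{1/2}.
\end{equation}

\section{Paradoxical families for non-injective von Neumann algebras}

In this section we show that a non-injective algebra admits families of positive contractions which are close to $0$ on average, but close to $I$ on average after conjugation by suitable unitaries.

\begin{lemma}\label{paradox}
Let $(v_u)_{u\in S}$ be a finite family of unitaries on a Hilbert space $K$ with $\|\E_S\,v_u\otimes\bar v_u\|\le\epsilon$. Then there are positive contractions $\Phi(u)\in B(K)$ such that
$$\|\E_S\,\Phi(u)\|+\|\E_S\,v_u^*(I-\Phi(u))v_u\|\le\epsilon .$$
\end{lemma}

\begin{proof}
For positive operators $a,b$ of trace one, put $b_u=v_ubv_u^*$ and
$$h(\Phi;a,b)=\E_S\big(\Tr(a\Phi(u))+\Tr(b_u(I-\Phi(u)))\big).$$
The quantity to be estimated is $\sup_{a,b}h(\Phi;a,b)$. The function $h$ is affine in $(a,b)$. It is affine and ultraweakly continuous in $\Phi$, which ranges over an ultraweakly compact convex set. By the minimax theorem, it suffices to find, for each pair $(a,b)$, some $\Phi$ with $h(\Phi;a,b)\le\epsilon$.

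Let $\Phi(u)$ be the support of the negative part of $a-b_u$. The Powers--St{\o}rmer inequality $\|a^{1/2}-b_u^{1/2}\|_2^2\le\|a-b_u\|_1$ (\cite{PS}) gives
$$h(\Phi;a,b)=\E_S\big(1-\tfrac12\|a-b_u\|_1\big)\le\E_S\Tr(a^{1/2}v_ub^{1/2}v_u^*)\le\epsilon,$$
because $a^{1/2}$ and $b^{1/2}$ are unit vectors in $K\otimes\bar K$.
\end{proof}

\begin{proposition}\label{data}
Suppose $\M$ is not injective. Then there are a normal representation of $\M$ on a Hilbert space $H_0$, a group $G$, a homomorphism $\pi:G\to\mathcal U(\M)$, and a unitary representation $\rho$ of $G$ on $H_0$ commuting with $\M$, such that:
\begin{enumerate}
\item[(i)] for every finite set $G_0\subseteq G$ and $\epsilon>0$, there is a unit vector $\xi\in H_0$ with $\|\pi(g)^*\xi-\rho(g)\xi\|\le\epsilon$ for all $g\in G_0$;
\item[(ii)] for every $\epsilon>0$, there are a finite set $S$, elements $g(u)\in G$ and positive contractions $\Phi(u)\in B(H_0)$, $u\in S$, with
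$$\|\E_S\,\Phi(u)\|\le\epsilon,\qquad\|\E_S\,\rho(g(u))^*(I-\Phi(u))\rho(g(u))\|\le\epsilon .$$
\end{enumerate}
\end{proposition}

\begin{proof}
The representation need not be faithful, and a unitary in a direct summand extends to $\M$ by the identity on the complement. We may therefore assume that $\M$ is finite or properly infinite. In the first case put $\cS=\M$. In the second case, Takesaki duality \cite{Ta} gives $\M\cong\cS\rtimes_\theta\mathbb R$ with $\cS$ semifinite. Crossed products by $\mathbb R$ preserve injectivity (\cite{Co1}), so in both cases $\cS$ is semifinite and not injective.

Fix a faithful normal semifinite trace $\Tr$ on $\cS$. The projections $e$ of finite trace form a net increasing to $I$. If every $e\cS e$ were the range of a norm one projection $E_e$ on $B(eL^2(\cS))$, a point-ultraweak cluster point of the maps $Z\mapsto E_e(eZe)$ would be a norm one projection onto $\cS$. So some $e\cS e$ is not injective. By Lemma \ref{CH}, after replacing $e$ by a non-zero subprojection, the group $G=\mathcal U(e\cS e)$ contains elements $w_1,\dots,w_m$ with
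$$r:=\Big\|\frac1m\sum_iw_i\otimes\bar w_i\Big\|<1 .$$
Let $\cS$ act on $K=L^2(\cS)e$ by left multiplication. Put $\pi(g)=g+I-e$ and $\rho(g)\eta=\eta g^*$. The unit vector $\xi^0=\Tr(e)^{-1/2}e$ satisfies $\pi(g)^*\xi^0=\rho(g)\xi^0$. If $\M$ is finite, we take $H_0=K$, and (i) holds.

If $\M=\cS\rtimes_\theta\mathbb R$, take $H_0=L^2(\mathbb R,K)$. This is an invariant subspace for the defining representation of $\M$ on $L^2(\mathbb R,L^2(\cS))$, in which $\mathbb R$ acts by translations and $(x\eta)(t)=\theta_{-t}(x)\eta(t)$ for $x\in\cS$. Let $\rho$ act pointwise; it commutes with $\M$. Since $\theta_{-t}(\pi(g)^*)\to\pi(g)^*$ strongly as $t\to0$, the vector $\xi=s^{-1/2}1_{[0,s]}\,\xi^0$ satisfies (i) when $s$ is small.

In both cases $\rho$ is the restriction of a conjugate-linear $*$-homomorphism on $e\cS e$. Hence $\|\frac1m\sum_i\rho(w_i)\otimes\overline{\rho(w_i)}\|\le r$. Choose $l$ with $r^l\le\epsilon$, and put $S=\{1,\dots,m\}^l$ and $g(i_1,\dots,i_l)=w_{i_1}\cdots w_{i_l}$. Lemma \ref{paradox}, applied to $v_u=\rho(g(u))$, gives (ii).
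\end{proof}

\section{Complemented subspaces of free group factors}

Let $\Omega$ be a finite set, and let $\cP_0,\dots,\cP_d$ be partitions of $\Omega$ into non-empty cells. Assume that, for some $0<m<d$,
\begin{enumerate}
\item[(I)] $\cP_m$ is the partition into singletons;
\item[(II)] $\cP_j$ refines $\cP_i$ whenever $i<j\le m$ or $m\le j<i$.
\end{enumerate}
Assign a positive rational weight $\kappa_j(c)$ to each cell $c\in\cP_j$. For a family of operators $Y=(Y_p)_{p\in\Omega}$, put
$$|Y|_j=\begin{cases}\max_{c\in\cP_j}\kappa_j(c)^{1/2}\row_c(Y),&j\le m,\\ \max_{c\in\cP_j}\kappa_j(c)^{1/2}\col_c(Y),&j>m.\end{cases}$$

\begin{proposition}\label{real}
There are $q,r\in\mathbb N$, elements $z_p\in\A=M_q(\mathbb C)\otimes L(\F_r)$ and normal functionals $z_p^\sharp$ on $\A$, $p\in\Omega$, with $z_p^\sharp(z_{p'})=\delta_{p,p'}$ and the following property. For every Hilbert space $K$, the maps
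$$JY=\sum_pY_p\otimes z_p,\qquad Qy=\big((\mathrm{id}\otimes z_p^\sharp)(y)\big)_{p\in\Omega}$$
satisfy, for all $Y\in B(K)^\Omega$ and $y\in B(K)\vt\A$,
$$\|JY\|\le\sum_{j=0}^d|Y|_j,\qquad\max_j|Qy|_j\le\|y\| .$$
\end{proposition}

\begin{proof}
Choose $N\in\mathbb N$ so that all the numbers $d_j(c)=N|c|/\kappa_j(c)$ are integers. Take mutually disjoint sets $V_j(c)$ of cardinality $d_j(c)$. Put $V_j=\bigcup_{c\in\cP_j}V_j(c)$ and $V=\bigcup_jV_j$. Let $q=|V|$, and index the matrix units $e_{v,v'}$ of $M_q(\mathbb C)$ by $V$. Let $\F_r$ be freely generated by the pairs in $\bigcup_{j=1}^dV_{j-1}\times V_j$, and let $\lambda$ be its left regular representation.

A {\em path over} $p\in\Omega$ is a sequence $\gamma=(v_0,\dots,v_d)$ such that $v_j\in V_j(c_j)$, where $c_j$ is the cell of $\cP_j$ containing $p$. Let $\Gamma_p$ be the set of these paths. By (I), the sets $\Gamma_p$ are disjoint. We also regard a path, or a segment of one, as the word in $\F_r$ formed by its consecutive pairs. Put $W_\gamma=e_{v_0,v_d}\otimes\lambda(\gamma)$. For $y\in B(K)\vt\A$, let $\hat y(\gamma)\in B(K)$ be the Fourier coefficient at $\lambda(\gamma)$ of the $(v_0,v_d)$ entry of $y$. Define
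$$z_p=\Big(\frac N{|\Gamma_p|}\Big)^{1/2}\sum_{\gamma\in\Gamma_p}W_\gamma,\qquad z_p^\sharp(x)=\frac1{(N|\Gamma_p|)^{1/2}}\sum_{\gamma\in\Gamma_p}\hat x(\gamma)\quad(x\in\A).$$
These families are biorthogonal.

For $v\in V_j(c)$, let $A_v$ and $B_v$ be the sets of initial segments $(v_0,\dots,v_j)$ and final segments $(v_j,\dots,v_d)$ of the paths with $v_j=v$. If $j\le m$, then by (II) all points of $c$ have the same cells $c_0,\dots,c_j$. If $j\ge m$, they have the same cells $c_j,\dots,c_d$. In either case, any $\alpha\in A_v$ and $\beta\in B_v$ join to form a path $\alpha\beta$. Consider the operator matrix
$$y_v=\big(\hat y(\alpha\beta)\big)_{\alpha\in A_v,\ \beta\in B_v}.$$
The following claim is a form of the Haagerup--Buchholz inequality \cite{Bu}. We include its proof.

\medskip
\noindent{\bf Claim.} {\em We have $\|y_v\|\le\|y\|$ for all $v$. If $y=\sum_\gamma\hat y(\gamma)\otimes W_\gamma$, where $\gamma$ runs over the paths, then $\|y\|\le\sum_j\max_{v\in V_j}\|y_v\|$.}
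\medskip

The vectors $\delta_{v_0}\otimes\delta_\alpha$, $\alpha\in A_v$, are orthonormal in $\ell^2(V)\otimes\ell^2(\F_r)$. So are the vectors $\delta_{v_d}\otimes\delta_{\beta^{-1}}$, $\beta\in B_v$. The matrix of $y$ from the second system to the first is $y_v$. This proves the first assertion.

For $g\in\F_r$, let $\ell_g\delta_x=\delta_{gx}$ if $|gx|=|g|+|x|$, and $\ell_g\delta_x=0$ otherwise. For generators $h,h'$ we have $\lambda(h)=\ell_h+\ell_{h^{-1}}^*$ and $\ell_{h^{-1}}^*\ell_{h'}=0$. Fix $o\in V$. Expanding the product $\lambda(\gamma)$ gives
$$W_\gamma=\sum_{j=0}^d(e_{v_0,o}\otimes\ell_{\alpha_j})(e_{v_d,o}\otimes\ell_{\beta_j^{-1}})^*,$$
where $\gamma=\alpha_j\beta_j$ is split at $v_j$. For fixed $j$, the operators $e_{v_0,o}\otimes\ell_\alpha$, $\alpha\in\bigcup_{v\in V_j}A_v$, are contractions with mutually orthogonal ranges. The same holds for the operators $e_{v_d,o}\otimes\ell_{\beta^{-1}}$, $\beta\in\bigcup_{v\in V_j}B_v$. Thus the contribution of the $j$-th terms to $y$ is the product of a row contraction, the matrix $\bigoplus_{v\in V_j}y_v\otimes I$, and a column contraction. This proves the Claim.

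\medskip
Now let $j\le m$ and $v\in V_j(c)$. The set $B_v$ is the disjoint union, over $p\in c$, of the sets $B_{v,p}$ of final segments of paths over $p$, and
$$|A_v||B_{v,p}|=|\Gamma_p|/d_j(c).$$
Let $a_v$ and $b_{v,p}$ be the indicator vectors of $A_v$ and $B_{v,p}$, normalized in $\ell^2$. Then
$$(JY)_v=\Big(\frac N{d_j(c)}\Big)^{1/2}\sum_{p\in c}Y_p\otimes a_vb_{v,p}^* .$$
The vectors $b_{v,p}$ are orthonormal and $N/d_j(c)=\kappa_j(c)/|c|$. Hence
$$\|(JY)_v\|=\kappa_j(c)^{1/2}\row_c(Y).$$
For arbitrary $y$, the row $(a_v^*y_vb_{v,p})_{p\in c}$ has norm at most $\|y\|$ by the Claim. Its average over $v\in V_j(c)$ has $p$-th entry
$$\frac1{(d_j(c)|\Gamma_p|)^{1/2}}\sum_{\gamma\in\Gamma_p}\hat y(\gamma)=\Big(\frac N{d_j(c)}\Big)^{1/2}(Qy)_p .$$
Therefore $|Qy|_j\le\|y\|$. For $j>m$, the same computations hold with initial and final segments exchanged and with columns in place of rows. The estimate for $J$ now follows from the Claim.
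\end{proof}

\section{Partitions and inequalities}

The first lemma supplies the random times $s_j$, together with cut points $a_j$ between them. Its purpose is that, when all the times except $s_i$ are known, the interval $[a_i,a_{i+1})$ containing $s_i$ still has many disjoint possible positions.

\begin{lemma}\label{comb}
Let $k\ge1$ and $\delta>0$. There are $T\in\mathbb N$, a finite set $\Sigma$, and integer-valued functions on $\Sigma$ with
\begin{equation}\label{order}
\begin{gathered}
0=s_0<a_1\le s_1<a_2\le\dots\le s_{k-1}<a_k\le s_k=T,\\
a_1=s_1,\qquad a_k=s_{k-1}+1,
\end{gathered}
\end{equation}
and, for $1\le i\le k-1$, partitions $\cF_i,\cG_i$ of $\Sigma$ and positive integers $n_i,D_i$ with $D_i\le\delta^2n_i$, such that:
\begin{enumerate}
\item[(a)] each cell of $\cF_i$ has $n_i^2$ points; on such a cell the functions $s_j$, $j\ne i$, and $a_j$, $j\ne i,i+1$, are constant, and the intervals $[a_i,a_{i+1})$ belonging to different points are disjoint;
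\item[(b)] each cell of $\cG_i$ is a union of at most $D_i$ cells of $\cF_i$;
\item[(c)] $s_j$ is constant on the cells of $\cG_i$ whenever $j-i$ is odd, and $\cG_{i+2}$ refines $\cG_i$ whenever $i+2\le k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$, let $\Sigma$ be a point and $T=a_1=1$. Suppose the data for $k$ are given, and denote them with primes. We construct the data for $k+1$.

Put $D_1=|\Sigma'|$ and choose $n_1\ge D_1/\delta^2$. Consider the rooted tree whose vertices of height $h$, $0\le h\le T'$, are the strings $(t_{h+1},\dots,t_{T'})$ with entries in $\{1,\dots,n_1^2\}$. The parent of a vertex is obtained by deleting its first entry. Number the vertices $1,\dots,T$ in post-order. This means that each vertex and its descendants fill an interval of integers, of which that vertex is the largest.

For a leaf $t=(t_1,\dots,t_{T'})$, let $\nu(t,h)$ be the number of its ancestor of height $h$. Then $\nu(t,h)$ is strictly increasing in $h$, depends only on the entries $t_l$ with $l>h$, and equals $T$ for $h=T'$. Let $\Sigma$ be the set of pairs $(t,\sigma')$, where $t$ is a leaf and $\sigma'\in\Sigma'$. Put $s_0=0$, $a_1=s_1=\nu(t,0)$, and
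$$s_{j+1}=\nu(t,s_j'),\qquad a_{j+1}=\nu(t,a_j'-1)+1\qquad(1\le j\le k).$$
The relations (\ref{order}) for $k+1$ follow from $s'_{j-1}\le a'_j-1<s'_j$ and $a_k'-1=s'_{k-1}$.

For $1\le i\le k-1$, let the cells of $\cF_{i+1}$ and $\cG_{i+1}$ be the sets $\{t\}\times c$, where $c$ is a cell of $\cF_i'$ or $\cG_i'$, respectively. Put $n_{i+1}=n_i'$ and $D_{i+1}=D_i'$. Properties (a)--(c) for these indices are inherited from the old data, since $a\mapsto\nu(t,a-1)+1$ is strictly increasing.

A cell of $\cF_1$ is obtained by fixing $\sigma'$ and all $t_l$ with $l\ne s_1'$. It has $n_1^2$ points. The functions $s_{j+1}$, $j\ge1$, and $a_{j+1}$, $j\ge2$, involve only ancestors of height at least $s_1'$, so they are constant on the cell. Since $a_1'=s_1'$, the integers in $[a_1,a_2)$ are numbers of vertices in the subtree below the ancestor of $t$ of height $s_1'-1$. Different points of the cell give disjoint subtrees. This proves (a) for $i=1$.

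A cell of $\cG_1$ is obtained by fixing $s_j'$ for all odd $j$, and all $t_l$ with $l\ne s_1'$. It is a union of at most $|\Sigma'|$ cells of $\cF_1$, and $s_j$ is constant on it for even $j$. Finally, if $k\ge3$, then $t$ and the functions $s_j'$ with odd $j$ are constant on each cell of $\cG_3$. Hence $\cG_3$ refines $\cG_1$.
\end{proof}

\begin{lemma}\label{para}
Let $c=\{1,\dots,n^2\}$, let $X$ be a contraction, and suppose that
$$I\ge A_1\ge B_1\ge A_2\ge B_2\ge\dots\ge A_{n^2}\ge B_{n^2}\ge0 .$$
Put $\Delta_p=A_p-B_p$. Then $\row_c$ and $\col_c$ of each of the families $(\Delta_pXB_p)$ and $(B_pX\Delta_p)$ are at most $2n^{-1/2}$.
\end{lemma}

\begin{proof}
By taking adjoints, it suffices to estimate $\col_c$. We have $\sum_p\Delta_p^2\le\sum_p\Delta_p\le I$, so $\col_c(BX\Delta)\le1/n$.

Divide $c$ into $n$ consecutive blocks of length $n$. Let $p'$ and $p''$ be the first and last points of the block containing $p$. For a unit vector $\zeta$,
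$$\|\Delta_pXB_p\zeta\|\le\|\Delta_pXB_{p'}\zeta\|+\|(B_{p'}-B_p)\zeta\| .$$
The squares of the first terms sum to at most $1$ on each block, hence to at most $n$ on $c$. The square of the second term is at most $\langle(B_{p'}-B_{p''})\zeta,\zeta\rangle$. The operators $B_{p'}-B_{p''}$, taken once for each block, sum to at most $I$. So the squares of the second terms also sum to at most $n$. Thus $\col_c(\Delta XB)\le2(n/n^2)^{1/2}$.
\end{proof}

For the rest of this section, fix a non-injective von Neumann algebra $\M$, an integer $k\ge1$ and a rational number $\delta\in(0,1)$. Take $H_0,G,\pi,\rho$ from Proposition \ref{data}, and take the data of Lemma \ref{comb}. For $t=T,T-1,\dots,1$, in this order, put
$$D(t)=|\Sigma|\prod_{b=t+1}^T|S_b|,\qquad\epsilon_t=\frac{\delta^2}{4k^2T^2D(t)},$$
and choose a set $S_t$, with its elements $g(u)$ and operators $\Phi(u)$, by Proposition \ref{data}(ii) with $\epsilon=\epsilon_t$. Note that $\epsilon_1\le\dots\le\epsilon_T$.

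Let $\Omega=S_1\times\dots\times S_T\times\Sigma$, with points $p=(u_1,\dots,u_T,\sigma)$. We define the following functions on $\Omega$, usually omitting the argument $p$:
\begin{align*}
g_t&=g(u_1)\cdots g(u_t)\quad(g_0=1),&\Phi_b&=\rho(g_{b-1})\Phi(u_b)\rho(g_{b-1})^*,\\
U&=\rho(g_{s_1})^*,&F_a&=\Phi_1\cdots\Phi_{a-1}\Phi_a^2\Phi_{a-1}\cdots\Phi_1 .
\end{align*}
Then $I\ge F_1\ge\dots\ge F_T\ge0$, and $F_a$ depends only on $u_1,\dots,u_a$. Averaging over the coordinate $u_b$ alone gives
\begin{equation}\label{time}
\begin{aligned}
\|\E_{S_b}\,\rho(g_t)^*\Phi_b\rho(g_t)\|&\le\epsilon_b&&(t<b),\\
\|\E_{S_b}\,\rho(g_t)^*(I-\Phi_b)\rho(g_t)\|&\le\epsilon_b&&(t\ge b).
\end{aligned}
\end{equation}
Indeed, $g_{b-1}^{-1}g_t$ does not depend on $u_b$ when $t<b$. When $t\ge b$, it equals $g(u)h$ with $u=u_b$ and $h$ independent of $u_b$.

Next we define partitions $\cF_i,\cG_i$ of $\Omega$ for $0\le i\le k$. The table lists the data that are fixed on a cell.
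\begin{center}
\begin{tabular}{c|c|c}
&$\cF_i$&$\cG_i$\\ \hline
$i=0$&$\sigma$; $u_b$ for $b>s_1$&$s_1$\\
$0<i<k$&all $u_b$; the $\cF_i$-cell of $\sigma$&all $u_b$; the $\cG_i$-cell of $\sigma$\\
$i=k$&$\sigma$; $u_b$ for $b\le s_{k-1}$&$s_j$ for $k-j$ odd; $u_b$ for $b\le s_{k-1}$
\end{tabular}
\end{center}
Put $D_k=|\Sigma|$ and $D_0=D(s_1)$; the latter is constant on the cells of $\cG_0$. The following properties follow from the table and Lemma \ref{comb}.
\begin{enumerate}
\item[(A)] For $0\le i\le k$, each cell of $\cG_i$ is a union of at most $D_i$ cells of $\cF_i$.
\item[(B)] List the even indices, and separately the odd indices, in the order in which they occur in $0,k,1,2,\dots,k-1$. In each list, every $\cG_i$ refines the preceding ones.
\item[(C)] If $i\ge2$, then $U$ is constant on the cells of $\cF_i$.
\end{enumerate}

Finally, for $p\in\Omega$ define $\omega_p:\M^k\to B(H_0)$ by
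\begin{equation}\label{omega}
\omega_p(x_1,\dots,x_k)=\sum_{\vartheta}\sgn(\vartheta)\,[x_1,F_{a_{\vartheta(1)}}]\cdots[x_k,F_{a_{\vartheta(k)}}],
\end{equation}
where $\vartheta$ runs over the permutations of $\{1,\dots,k\}$. By the Leibniz rule, a product of derivations is a cocycle, so $\omega_p$ is a separately normal cocycle. The expression (\ref{omega}) is multilinear and alternating in $F_{a_1},\dots,F_{a_k}$. It is a signed sum of
$$m_k=2^kk!$$
monomials, each a product of $x_1,\dots,x_k,F_{a_1},\dots,F_{a_k}$ in some order. The amplification $\omega_p^{(n)}$ is given by the same formula, with operators on $H_0$ acting diagonally on $H_0^n$.

\begin{proposition}\label{est}
Let $x_1,\dots,x_k\in M_n(\M)$ be contractions, and put $Y_p=U_p\,\omega_p^{(n)}(x_1,\dots,x_k)$. For $0\le i\le k$ and each cell $c$ of $\cG_i$,
$$\row_c(Y)\le\frac{2m_k\delta}{D_i^{1/2}}\quad(i\text{ even}),\qquad\col_c(Y)\le\frac{2m_k\delta}{D_i^{1/2}}\quad(i\text{ odd}).$$
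\end{proposition}

\begin{proof}
The average over $c$ is a convex combination of averages over cells $f$ of $\cF_i$, so it suffices to prove the estimates on each $f$. For $i\ge1$ we may ignore $U$: it does not affect column norms, and (C) applies when $i$ is even.

Suppose $0<i<k$. On $f$, the sequence $F_1,\dots,F_T$ is fixed, and so are the operators $F_{a_j}$ with $j\ne i,i+1$. Order the points of $f$ so that the disjoint intervals $[a_i,a_{i+1})$ increase. Then $A_p=F_{a_i(p)}$ and $B_p=F_{a_{i+1}(p)}$ satisfy the hypothesis of Lemma \ref{para}. Since (\ref{omega}) is alternating, we may replace $A_p$ by $\Delta_p=A_p-B_p$ in it. Each monomial then has the form $X'\Delta_pXB_pX''$ or $X'B_pX\Delta_pX''$, where $X,X',X''$ are fixed contractions. Its row and column norms are at most $2n_i^{-1/2}\le2\delta D_i^{-1/2}$.

Suppose $i=k$. Since $a_k=s_{k-1}+1$, the operators $\Phi_b$ with $b<a_k$ are constant on $f$. Each monomial has the form $X\Phi_{a_k}^2X'$ with fixed contractions $X,X'$. By (\ref{pos}) and (\ref{time}) with $t=0$, its row and column norms are at most $\epsilon_{a_k}^{1/2}\le\delta D_k^{-1/2}$.

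Suppose $i=0$, and let $t$ be the value of $s_1=a_1$ on $f$. We have $\row_f(Y)=\row_f(YU^*)$. Since $U$ commutes with $\M$, the operator $YU^*$ is given by (\ref{omega}) with every $\Phi_b$ replaced by $\Psi_b=\rho(g_t)^*\Phi_b\rho(g_t)$. For $b>t$, the operator $\Psi_b$ depends only on $u_{t+1},\dots,u_b$, so it is constant on $f$. For $b\le t$, (\ref{pos}) and (\ref{time}) give
$$\row_f(I-\Psi_b)\le\epsilon_b^{1/2}\le\epsilon_t^{1/2}.$$
In each monomial, replace the factors $\Psi_b$ with $b\le t$ by $I$, one at a time and from left to right. At each step, everything to the left of the replaced factor is constant on $f$, so (\ref{ideal}) applies. There are at most $2kT$ steps. The total change in the monomial therefore has row norm at most
$$2kT\epsilon_t^{1/2}=\delta D_0^{-1/2}.$$
After these replacements $F_{a_1}$ has become $I$, so the sum (\ref{omega}) has become $0$.

In each of the three cases, summing over the $m_k$ monomials gives the estimate.
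\end{proof}

\section{Hochschild cohomology with coefficients in a containing von Neumann algebra}

We first construct cocycles of bounded norm which are detected by functionals that almost vanish on coboundaries.

\begin{proposition}\label{key}
Let $\M\subseteq B(H)$ be a non-injective von Neumann algebra, $k\ge1$ and $\epsilon>0$. There are an algebra $\A=M_q(\mathbb C)\otimes L(\F_r)$, a separately normal cocycle $\phi\in\mathcal L^k(\M,B(H)\vt\A)$, and a linear functional $\Lambda$ of norm at most one on $\mathcal L^k(\M,B(H)\vt\A)$, such that
\begin{enumerate}
\item[(i)] $\|\phi\|_{cb}\le(2k+3)2^kk!$;
\item[(ii)] $|\Lambda(\phi)-1|<\epsilon$;
\item[(iii)] $|\Lambda(\partial\psi)|\le\epsilon\|\psi\|$ for all $\psi\in\mathcal L^{k-1}(\M,B(H)\vt\A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the construction of Section 5, with $\delta$ so small that $4k!\,\delta<\epsilon$ and $(k+2)\delta<\epsilon$. We first prove the proposition with $H_0$ in place of $H$.

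Arrange the partitions $\cG_i$ with even $i$ from coarse to fine, then the partition into singletons, and then the $\cG_i$ with odd $i$ from fine to coarse. By (B), this sequence satisfies (I) and (II) of Section 4. Give the cells of $\cG_i$ the weight $D_i/\delta^2$, and give the cells of the middle partition the weight $1$. Let $\A,J,Q$ be as in Proposition \ref{real}, and put
$$\phi(x_1,\dots,x_k)=\sum_{p\in\Omega}U_p\,\omega_p(x_1,\dots,x_k)\otimes z_p .$$
Each $U_p$ commutes with $\M$, so $\phi$ is a separately normal cocycle. Apply Proposition \ref{real} with $K=H_0^n$. By Proposition \ref{est}, each of the $k+1$ partitions $\cG_i$ contributes at most $2m_k$ to $\|\phi^{(n)}\|$. The middle partition contributes at most $m_k$. This proves (i).

For $y\in B(H_0)\vt\A$, write $y[p]=U_p^*(Qy)_p$. The map $y\mapsto y[p]$ is an $\M$-bimodule map. It is contractive, by the estimate for the middle partition, and
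$$\phi(x_1,\dots,x_k)[p]=\omega_p(x_1,\dots,x_k).$$
Put $\delta'=\delta/(2kT)$. By Proposition \ref{data}(i), there is a unit vector $\xi$ such that the vectors $\xi_t=\pi(g_t)^*\xi$ satisfy
\begin{equation}\label{xi}
\|\xi_t-\rho(g_t)\xi\|\le\delta'\qquad(0\le t\le T,\ p\in\Omega).
\end{equation}
For $1\le j\le k$, consider the unitary-valued functions $w_j=\pi(g_{s_{j-1}}^{-1}g_{s_j})$ on $\Omega$. They satisfy $w_j\xi_{s_j}=\xi_{s_{j-1}}$. Define
$$\Lambda(\chi)=\E_\Omega\big\langle\chi(w_1,\dots,w_k)[p]\,\xi_T,\ \xi\big\rangle .$$
Then $\|\Lambda\|\le1$.

\medskip
\noindent{\bf Claim 1.} $|\Lambda(\phi)-1|\le4k!\,\delta$.
\medskip

Fix $\sigma$, and let $\E$ be the average over $u_1,\dots,u_T$. Write $1_{b\le t}$ for the scalar that is $1$ if $b\le t$ and $0$ otherwise. By (\ref{time}),
$$\E\|(\Phi_b-1_{b\le t})\rho(g_t)\xi\|^2\le\epsilon_b\le\delta'^2 .$$
Together with (\ref{xi}), this gives $\E\|(\Phi_b-1_{b\le t})\xi_t\|\le2\delta'$. The operator $F_a$ is a product of at most $2T$ contractions $\Phi_b$, and the product of the corresponding scalars is $1_{a\le t}$. By telescoping,
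$$\E\|(F_a-1_{a\le t})\xi_t\|\le4T\delta'=2\delta/k .$$
Now $[w_j,F_a]\xi_{s_j}=w_jF_a\xi_{s_j}-F_a\xi_{s_{j-1}}$, and $s_{j-1}<a_l\le s_j$ holds exactly when $l=j$. Hence
$$\E\big\|[w_j,F_{a_l}]\xi_{s_j}-1_{l=j}\,\xi_{s_{j-1}}\big\|\le4\delta/k .$$
The commutators $[w_j,F_a]=[w_j,F_a-\frac12I]$ are contractions. Telescoping once more, we find that
$$[w_1,F_{a_{\vartheta(1)}}]\cdots[w_k,F_{a_{\vartheta(k)}}]\,\xi_T$$
is at average distance at most $4\delta$ from $\xi$ when $\vartheta$ is the identity, and from $0$ otherwise. Summing over $\vartheta$ and averaging over $\sigma$ proves Claim 1, and hence (ii).

\medskip
\noindent{\bf Claim 2.} {\em Let $0\le i\le k$. Let $y$ be a function from $\Omega$ to the unit ball of $B(H_0)\vt\A$ that is constant on the cells of $\cF_i$. Let $\zeta,\eta$ be functions from $\Omega$ to the unit ball of $H_0$. Assume that $\zeta$ is constant on these cells if $i$ is odd, and that $U\eta$ is constant on them if $i$ is even. Then $\E_\Omega|\langle y[p]\zeta,\eta\rangle|\le\delta$.}
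\medskip

Let $f$ be a cell of $\cF_i$, contained in the cell $c$ of $\cG_i$. A subscript $f$ will denote the value of a function that is constant on $f$. If $i$ is odd, Proposition \ref{real} gives
$$\sum_{p\in f}|\langle y[p]\zeta,\eta\rangle|^2\le\sum_{p\in c}\|(Qy_f)_p\,\zeta_f\|^2\le|c|\col_c(Qy_f)^2\le\frac{|c|\delta^2}{D_i}.$$
If $i$ is even, the same bound follows from $|\langle y[p]\zeta,\eta\rangle|\le\|(Qy_f)_p^*(U\eta)_f\|$ and the estimate for $\row_c(Qy_f)$. By (A), the sum over all $p\in c$ is at most $|c|\delta^2$. Summing over $c$ and applying the Cauchy--Schwarz inequality proves Claim 2.

\medskip
To prove (iii), let $\|\psi\|\le1$. By (\ref{cob}), $\Lambda(\partial\psi)$ is the alternating sum of $k+1$ terms $\E_\Omega\langle y_i[p]\zeta_i,\eta_i\rangle$, with the following data.
\begin{center}
\begin{tabular}{c|c|c|c}
&$y_i$&$\zeta_i$&$\eta_i$\\ \hline
$i=0$&$\psi(w_2,\dots,w_k)$&$\xi_T$&$\xi_{s_1}$\\
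$0<i<k$&$\psi(w_1,\dots,w_iw_{i+1},\dots,w_k)$&$\xi_T$&$\xi$\\
$i=k$&$\psi(w_1,\dots,w_{k-1})$&$\xi_{s_{k-1}}$&$\xi$
\end{tabular}
\end{center}
The function $y_0$ depends only on $\sigma$ and the $u_b$ with $b>s_1$. The functions $y_k$ and $\zeta_k$ depend only on $\sigma$ and the $u_b$ with $b\le s_{k-1}$. For $0<i<k$, we have $w_iw_{i+1}=\pi(g_{s_{i-1}}^{-1}g_{s_{i+1}})$, so $y_i$ and $\zeta_i$ depend only on $u_1,\dots,u_T$ and the $s_j$ with $j\ne i$.

In view of (C), Claim 2 shows that each term with $i\ge1$ has absolute value at most $\delta$. In the term with $i=0$, replace $\xi_{s_1}$ by $\rho(g_{s_1})\xi=U^*\xi$. By (\ref{xi}) this changes the term by at most $\delta'$, and Claim 2 applies to the new term. Thus
$$|\Lambda(\partial\psi)|\le(k+1)\delta+\delta'\le(k+2)\delta,$$
which proves (iii).

It remains to pass from $H_0$ to $H$. Since the representation on $H_0$ is normal, there are a set $X$ and an isometry $H_0\to H\otimes\ell^2(X)$ that intertwines the actions of $\M$. For a finite set $X_0\subseteq X$, let $W:H_0\to H\otimes\ell^2(X_0)$ be this isometry followed by the orthogonal projection. Then $W$ is an intertwining contraction, and $W^*W\to I$ strongly as $X_0$ increases. Writing $W$ also for $W\otimes I$, put
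$$\phi'=W\phi(\cdot)W^*,\qquad\Lambda'(\chi)=\Lambda(W^*\chi(\cdot)W).$$
Both compressions are normal completely contractive $\M$-bimodule maps, so (i) and (iii) hold for $\phi'$ and $\Lambda'$. The functional $\Lambda$ is a finite sum of normal functionals applied to values of a cochain. Hence $\Lambda'(\phi')\to\Lambda(\phi)$, and (ii) holds for large $X_0$. Absorbing the matrix algebra $B(\ell^2(X_0))$ into $\A$ completes the proof.
\end{proof}

We can now prove the main theorem, in a quantitative form.

\begin{theorem}\label{main}
Let $\M\subseteq B(H)$ be a von Neumann algebra and fix $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ is injective.
\item[(ii)] $H^k(\M,\N)=0$ for every von Neumann algebra $\N\supseteq\M$.
\item[(iii)] $H^k(\M,B(H)\vt L(\F_2))=0$.
\end{enumerate}
If $\M$ is not injective, there is a linear map $\beta\mapsto\phi_\beta$ from $\ell^\infty$ to the separately normal $k$-cocycles with values in $B(H)\vt L(\F_2)$ such that
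$$\|\phi_\beta\|_{cb}\le(2k+3)2^kk!\,\|\beta\|_\infty,\qquad\|\phi_\beta-\partial\psi\|\ge\limsup_{n\to\infty}|\beta_n|$$
for every bounded $(k-1)$-cochain $\psi$. In particular, both $H^k$ and $H^k_{cb}$ with these coefficients are then infinite-dimensional.
\end{theorem}

\begin{proof}
Lemma \ref{JKR} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. It remains to construct $\phi_\beta$ when $\M$ is not injective.

Let $\A_n,\phi_n,\Lambda_n$ be given by Proposition \ref{key} with $\epsilon=1/n$. Choose orthogonal projections $e_n\in L(\F_2)$ of trace $2^{-n}$. By Remark \ref{Voi}, we may regard $\A_n$ as a unital subalgebra of $e_nL(\F_2)e_n$. Compression by $e_n$, followed by the trace-preserving expectation onto $\A_n$, induces a contractive $\M$-bimodule map
$$E_n:B(H)\vt L(\F_2)\to B(H)\vt\A_n .$$
Put $\phi_\beta=\sum_n\beta_n\phi_n$. The summands take values in orthogonal corners that commute with $\M$. So $\phi_\beta$ is a separately normal cocycle with the stated bound on its completely bounded norm. For every bounded $\psi$,
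$$\|\phi_\beta-\partial\psi\|\ge\big|\Lambda_n\big(\beta_n\phi_n-\partial(E_n\circ\psi)\big)\big|\ge\Big(1-\frac1n\Big)|\beta_n|-\frac{\|\psi\|}n .$$
Letting $n\to\infty$ gives the lower bound. Thus the kernel of $\beta\mapsto[\phi_\beta]$, in either cohomology group, is contained in $c_0$, which has infinite codimension in $\ell^\infty$.
\end{proof}

We turn to inclusions with expectation. The averaging below follows \cite{SS2} and \cite{OA}. The additional observation is that a faithful expectation reduces the required module identity to the case of $\M$-valued maps.

\begin{theorem}\label{vanish}
Let $\M\subseteq\N$ be von Neumann algebras. If $\M$ has separable predual and there is a faithful normal conditional expectation $E$ of $\N$ onto $\M$, then $H^k(\M,\N)=0$ for every $k\ge1$.
\end{theorem}

\begin{proof}
Write $\M=\M p_1\oplus\M p_2\oplus\M p_3$, where the summands are finite of type I, of type II$_1$, and properly infinite. Let $\mathcal B$ be a unital type I$_\infty$ subfactor of $\M p_3$ (or $0$ if $p_3=0$). By Lemma \ref{JKR}, it suffices to consider a separately normal cocycle $\phi$ that is multimodular over $\M p_1\oplus\mathbb Cp_2\oplus\mathcal B$. Such a cocycle is a direct sum of cocycles for the inclusions $\M p_i\subseteq p_i\N p_i$. We may therefore treat each summand separately.

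Suppose we have a net of sequences $(m_{j\alpha})_j$ in $\M$, with $\sum_jm_{j\alpha}m_{j\alpha}^*=I$, for which the maps
\begin{equation}\label{avg}
(x_1,\dots,x_k)\mapsto\sum_j\phi(x_1,\dots,x_{k-1},x_km_{j\alpha})m_{j\alpha}^*
\end{equation}
are uniformly bounded. Let $\tilde\phi$ be a point-ultraweak cluster point, and put $\psi(x_1,\dots,x_{k-1})=\tilde\phi(x_1,\dots,x_{k-1},I)$. We will choose the net so that
\begin{equation}\label{mod}
\tilde\phi(x_1,\dots,x_k)=\psi(x_1,\dots,x_{k-1})x_k .
\end{equation}
Passing to the limit in $\sum_j\partial\phi(x_1,\dots,x_k,m_{j\alpha})m_{j\alpha}^*=0$ then gives $\partial\psi=(-1)^k\phi$, as required.

For fixed $x_1,\dots,x_{k-1}\in\M$ and $y\in\N$, define maps from $\M$ to $\M$ by
$$\Theta(x)=E\big(y\phi(x_1,\dots,x_{k-1},x)\big),\qquad\tilde\Theta(x)=E\big(y\tilde\phi(x_1,\dots,x_{k-1},x)\big).$$
Since $E$ is a normal $\M$-bimodule map, $\tilde\Theta$ is a cluster point of the averages $x\mapsto\sum_j\Theta(xm_{j\alpha})m_{j\alpha}^*$. It suffices to show that every $\tilde\Theta$ is a right $\M$-module map. Indeed, the difference $z$ of the two sides of (\ref{mod}) then satisfies $E(yz)=0$ for all $y$. Taking $y=z^*$ gives $z=0$, because $E$ is faithful.

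If $\M$ is finite of type I, then $\phi$ is $\M$-multimodular, and the sequence $(I,0,0,\dots)$ suffices.

If $\M$ is properly infinite, let $v$ be a row of $n$ isometries in $\mathcal B$ whose range projections sum to $I$. Multimodularity gives
$$\phi^{(n)}(X_1,\dots,X_k)=v^*\phi(vX_1v^*,\dots,vX_kv^*)v .$$
Thus $\phi$ and every $\Theta$ are completely bounded. In particular, the sums (\ref{avg}) converge ultraweakly and define maps of norm at most $\|\phi\|$. The net of Lemma \ref{CS} has the required property.

If $\M$ is of type II$_1$, take $\mu$ from Lemma \ref{Liouville}. Put $\mu_n=\frac1n\sum_{i=1}^n\mu^{*i}$, and use the sequences $(\mu_n(u)^{1/2}u)_u$. The maps (\ref{avg}) have norm at most $\|\phi\|$. Since $\|\mu*\mu_n-\mu_n\|_1\le2/n$, we have $\tilde\Theta(x)=\sum_u\mu(u)\tilde\Theta(xu)u^*$. The normal map $\Theta$ is continuous for the Mackey topology, which coincides on bounded sets with the $\sigma$-strong$^*$ topology (\cite{Ak}). So $\Theta$ is $\|\cdot\|_2$-continuous on bounded sets. Its modulus of continuity at $0$ on the unit ball is inherited by the maps $x\mapsto\Theta(xu)u^*$, by their convex combinations, and by point-ultraweak limits of these. Hence Lemma \ref{Liouville} applies to $\tilde\Theta$.
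\end{proof}

Combining the two theorems gives the following corollary. It applies, for example, to every non-injective algebra with Property $\Gamma$ considered in \cite{QS}.

\begin{corollary}\label{cor}
Let $\M\subseteq B(H)$ and $\cP$ be von Neumann algebras with separable preduals. Suppose that $\M$ is not injective and that $\cP$ contains $L(\F_2)$ as the range of a normal conditional expectation. Then
$$H^k(\M,\M\vt\cP)=0\quad\text{and}\quad H^k(\M,B(H)\vt\cP)\ne0,\qquad\forall\ k\ge1 .$$
\end{corollary}

\begin{proof}
A faithful normal state on $\cP$ gives a faithful normal expectation of $\M\vt\cP$ onto $\M$, so Theorem \ref{vanish} yields the first assertion. The second follows from Theorem \ref{main}, because $B(H)\vt L(\F_2)$ is the range of a bounded $\M$-bimodule projection on $B(H)\vt\cP$.
\end{proof}

For $k\ge2$, we do not know whether the second conclusion of Corollary \ref{cor} holds for every non-injective $\cP$.

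\end{document}
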